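\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A Short Proof of Finiteness for Cross Central Configurations]{A Short Proof of Generic Finiteness for Cross Central Configurations of the Six-Body Problem and the Six-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A \emph{cross central configuration} of six bodies has four bodies on a line and two bodies that are mirror images across it. Dias and Pan proved, with computer assistance, that generic masses $m_1,m_2,m_3,m_4,m_5=m_6$ admit only finitely many such configurations. We give a short proof by hand, using one limit of determinants and the dimension of fibers theorem for semialgebraic sets. The same argument applies to any number of bodies on the line, and to point vortices.
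\end{abstract}
\maketitle

\section{Introduction}

The finiteness problem asks whether $N$ given positive masses can form only finitely many central configurations, up to similarity. It goes back to Chazy and Wintner, and its planar case is the sixth problem of Smale \cite{SM}.

Hampton and Moeckel solved the problem for four bodies \cite{HM1} and for four vortices \cite{HM2}. Albouy and Kaloshin solved it for five bodies in the plane, with masses outside a subvariety of codimension two \cite{AK}, and recent preprints treat all five positive masses \cite{CT1,LL,TO}. For six bodies, Chang and Chen developed the Albouy--Kaloshin method by symbolic computation \cite{CC}. Building on their work, Chen and Tong have announced a computer-assisted proof of generic finiteness \cite{CT2}.

This paper concerns \emph{cross central configurations}, in which all the bodies lie on a line except for one pair of mirror images. With six bodies, the masses of this pair must be equal, so a theorem about generic points of the full mass space does not by itself apply. Finiteness results for symmetric configurations were obtained by Leandro for $d+2$ bodies in dimension $d$ \cite{LE}, and by Hampton for kites of five bodies or vortices \cite{HA}.

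Moeckel proved generic finiteness for Dziobek configurations by bounding the dimension of a variety of configurations and masses and then projecting it to the mass space \cite{RM}. Dias and Pan \cite{DP} applied this strategy to cross configurations and obtained the following theorem, of which we give a new proof.

\begin{theorem}[Dias--Pan]\label{main}
There is a proper algebraic subset $B$ of $\R^5$ with the following property. For $(m_1,\dots,m_5)\in\R^5\setminus B$, the Newtonian six-body problem with masses $m_1,\dots,m_4,m_5=m_6$ has finitely many cross central configurations, up to similarity.
\end{theorem}

The statement of \cite[Theorem 1.1]{DP} calls $B$ open, but the proof there constructs an algebraic set, and we prove this stronger form. In particular, finiteness holds on an open dense set of positive masses. Our argument gives more at no extra cost. Let the force between two bodies be proportional to $r^{1-a}$, so that $a=3$ is the Newtonian case.

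\begin{theorem}\label{general}
Let $n\geq1$ be an integer and $a>1$ a rational number. There is a nonzero real polynomial $P$ in $n+1$ variables with the following property. If $m=(m_0,m_1,\dots,m_n)\in\R^{n+1}$ and $P(m)\neq0$, then, up to similarity, there are finitely many cross central configurations with masses $m_1,\dots,m_n$ on the line and mass $m_0$ at each body of the mirror pair.
\end{theorem}

From \cite{DP} we take the reduction to the Laura--Andoyer equations, which are linear in the masses, and the plan of counting dimensions according to the rank of this linear system. The difficulty is to control the loci where the rank drops. Dias and Pan work with a variety in $\mathbb{C}^{32}$. They handle one locus by Groebner basis computations on forty minors, and another by constructing a central configuration from a root of a polynomial of degree $52$ and estimating a determinant there.

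We replace these steps by a single observation. If the mirror pair is placed at $(0,\pm1)$, then any $k$ bodies on the line give a $k\times k$ minor that depends \emph{only on the $k$ coordinates of those bodies}. Letting the bodies approach each other in pairs shows that this minor is not identically zero. So on the locus of rank less than $k$, every set of $k$ coordinates satisfies a nontrivial equation, and the locus has dimension less than $k$. This is exactly the bound required.

In section \ref{cross} we choose coordinates, and in section \ref{LAsec} we derive the linear system. Section \ref{dimsec} states the textbook facts about dimension that we use; the proofs rely on no other cited result. Section \ref{FN} proves both theorems, and section \ref{vortex} treats vortices.

\section{Cross Central Configurations}\label{cross}

Fix a rational number $a>1$. Consider distinct points $x_i\in\R^2$ with real masses $m_i$ of nonzero sum, center of mass $c$, and mutual distances $r_{ij}=\|x_i-x_j\|$. They form a \emph{central configuration} if, for some $\lambda\neq0$,
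\begin{equation}\label{cc}
\sum_{j\neq i}m_jr_{ij}^{-a}(x_j-x_i)+\lambda(x_i-c)=0\qquad\text{for all } i.
\end{equation}
Similarities of the plane preserve this property.

A central configuration of $n+2$ bodies is a \emph{cross central configuration} if it has a line of symmetry containing exactly $n$ bodies. We call these bodies $x_1,\dots,x_n$, and we call the other two $x_+$ and $x_-$. The line is the perpendicular bisector of $x_+$ and $x_-$. After a translation, a rotation and a dilation, we therefore have
\begin{equation}\label{normal}
x_\pm=(0,\pm1),\qquad x_i=(y_i,0)\quad(1\leq i\leq n).
\end{equation}
Thus it is enough to count the vectors $y=(y_1,\dots,y_n)$. Their entries are distinct, so after renumbering the bodies on the line, $y$ belongs to the convex open set
$$Y_n=\{y\in\R^n: y_1<\dots<y_n\}.$$
We write
$$u(t)=(1+t^2)^{-a/2},$$
so that $r_{i+}^{-a}=r_{i-}^{-a}=u(y_i)$.

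The next fact, which is \cite[Proposition 3.1]{DP} for six bodies, explains the hypothesis $m_5=m_6$.

\begin{prop}\label{equal}
In a cross central configuration with $n\geq3$, we have $m_+=m_-$.
\end{prop}
\begin{proof}
Write $c=(c_1,c_2)$. For $1\leq i\leq n$, the second coordinate of \eqref{cc} reads $(m_+-m_-)u(y_i)=\lambda c_2$. If $m_+\neq m_-$, then all the $y_i^2$ are equal, which forces $n\leq2$.
\end{proof}

From now on we assume $m_+=m_-=m_0$ and write $m=(m_0,m_1,\dots,m_n)$.

\section{Laura--Andoyer Equations}\label{LAsec}

For $y\in Y_n$, let $L(y)$ be the matrix with rows $1,\dots,n$, columns $0,1,\dots,n$, and entries
\begin{equation}\label{L}
\begin{aligned}
L_{i0}&=2y_i\bigl(u(y_i)-2^{-a}\bigr),\\
L_{ij}&=(y_i-y_j)\bigl(|y_i-y_j|^{-a}-u(y_j)\bigr)\qquad(j\neq0,i),\\
L_{ii}&=0.
\end{aligned}
\end{equation}

\begin{prop}\label{LA}
If \eqref{normal} is a central configuration with $y\in Y_n$ and masses $m$, then $L(y)m=0$.
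\end{prop}
\begin{proof}
Fix $1\leq i\leq n$. Subtract the equation \eqref{cc} of $x_+$ from that of $x_i$, and take the wedge product with $x_i-x_+=(y_i,-1)$. The terms containing $\lambda$ disappear, as does the interaction between $x_i$ and $x_+$. Since $x_j-x_+$ and $x_j-x_i$ have the same wedge product with $x_i-x_+$, we obtain the Laura--Andoyer equation
$$\sum_{j\neq i,+}m_j\bigl(r_{ij}^{-a}-r_{j+}^{-a}\bigr)\,(x_j-x_i)\wedge(x_i-x_+)=0.$$
For $j=-$, the wedge product is $2y_i$ and $r_{j+}=2$. For a body $j$ on the line, the wedge product is $y_i-y_j$. Hence this equation is row $i$ of $L(y)m=0$.
\end{proof}

The formulas \eqref{L} also define a $k\times(k+1)$ matrix $L(t)$ for every $k\geq1$ and $t\in Y_k$. For $I\subset\{1,\dots,n\}$, put $y_I=(y_i)_{i\in I}\in Y_{|I|}$. The entry $L_{i0}$ depends only on $y_i$, and $L_{ij}$ depends only on $y_i$ and $y_j$. Therefore
\begin{equation}\label{sub}
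\text{the rows $I$ and columns $\{0\}\cup I$ of $L(y)$ form the matrix $L(y_I)$.}
\end{equation}

\section{Dimension of Semialgebraic Sets}\label{dimsec}

A subset of $\R^p$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A map is semialgebraic if its graph is. Since $a$ is rational, the entries of $L$ are semialgebraic functions on $Y_n$.

We use the following standard properties of the dimension of a semialgebraic set $S\subset\R^p$, with $\dim\emptyset=-\infty$; see \cite[Ch.~3, \S2 and Ch.~4, \S1]{VD} and \cite[\S2.8]{BCR}.
\begin{enumerate}
\item[i.] For $1\leq k\leq p$, we have $\dim S\geq k$ if and only if the projection of $S$ to some $k$ of the coordinates has nonempty interior in $\R^k$.
\item[ii.] If $\dim S\leq0$, then $S$ is finite. If $\dim S<p$, then some nonzero polynomial vanishes on $S$.
\item[iii.] The dimension of a finite union is the largest dimension of its members, and a linear subspace has its usual dimension.
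\end{enumerate}

\begin{theorem}[Dimension of fibers, {\cite[Ch.~4, (1.5)--(1.6)]{VD}}]\label{fibers}
Let $f:S\to\R^q$ be a semialgebraic map and let $e\geq0$. Then $T_e=\{z\in\R^q:\dim f^{-1}(z)=e\}$ is semialgebraic, and
$$\dim f^{-1}(T_e)=\dim T_e+e.$$
\end{theorem}

\section{The Finiteness Result}\label{FN}

For $t\in Y_k$, delete column $0$ of $L(t)$ if $k$ is even, and column $1$ if $k$ is odd. Let $D_k(t)$ be the determinant of the remaining $k\times k$ matrix, and set $D_0=1$.

\begin{lemma}\label{minor}
For every $k\geq1$, the zero set of $D_k$ in $Y_k$ has empty interior.
\end{lemma}
\begin{proof}
The function $D_k$ is real analytic on the connected open set $Y_k$, so it suffices to find one point where it is nonzero. We use induction in steps of two, starting from $D_0=1$ and $D_1(1)=2(2^{-a/2}-2^{-a})\neq0$.

Let $k\geq2$, and choose $t\in Y_{k-2}$ with $D_{k-2}(t)\neq0$; for $k=2$, $t$ is the empty tuple. Fix a number $\tau$ larger than all the entries of $t$, and consider $(t,\tau,\tau+\varepsilon)\in Y_k$ as $\varepsilon\to0^+$. At this point
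$$L_{k-1,k}=-\varepsilon^{1-a}+O(\varepsilon),\qquad L_{k,k-1}=\varepsilon^{1-a}+O(\varepsilon),$$
and all the other entries of $L$ have finite limits. Multiply the last two rows of the matrix defining $D_k$ by $\varepsilon^{a-1}$. Because $a>1$, the result tends to
$$\begin{pmatrix}A&*&*\\0&0&-1\\0&1&0\end{pmatrix},$$
where $A$ is the matrix defining $D_{k-2}(t)$, since $k$ and $k-2$ have the same parity. Thus
$$\lim_{\varepsilon\to0^+}\varepsilon^{2a-2}D_k(t,\tau,\tau+\varepsilon)=D_{k-2}(t)\neq0,$$
and $D_k(t,\tau,\tau+\varepsilon)\neq0$ for small $\varepsilon>0$.
\end{proof}

\begin{prop}\label{rank}
For $0\leq k\leq n$, the semialgebraic set
$$R_k=\{y\in Y_n:\rank L(y)=k\}$$
has dimension at most $k$.
\end{prop}
\begin{proof}
The case $k=n$ is clear. Let $k<n$, and let $I$ be any set of $k+1$ indices in $\{1,\dots,n\}$. By \eqref{sub}, $D_{k+1}(y_I)$ is a minor of $L(y)$ of order $k+1$, so it vanishes for $y\in R_k$. By lemma \ref{minor}, the image of $R_k$ under $y\mapsto y_I$ has empty interior. As this holds for every $I$, property (i) gives $\dim R_k\leq k$.
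\end{proof}

Consider the semialgebraic set
$$\Omega=\{(y,m)\in Y_n\times\R^{n+1}:L(y)m=0\}$$
and its projections $\pi_1(y,m)=y$ and $\pi_2(y,m)=m$.

\begin{theorem}\label{dim}
$\dim\Omega\leq n+1$.
\end{theorem}
\begin{proof}
The fiber of $\pi_1$ over $y\in Y_n$ is the kernel of $L(y)$, which has dimension $n+1-k$ exactly when $y\in R_k$. By theorem \ref{fibers} and proposition \ref{rank},
$$\dim\pi_1^{-1}(R_k)=\dim R_k+(n+1-k)\leq n+1.$$
The sets $\pi_1^{-1}(R_0),\dots,\pi_1^{-1}(R_n)$ cover $\Omega$, so (iii) gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{general}]
For $1\leq e\leq n$, let $T_e\subset\R^{n+1}$ be the set of masses over which the fiber of $\pi_2$ has dimension $e$. Theorems \ref{fibers} and \ref{dim} give $\dim T_e\leq n+1-e\leq n$. By (ii) and (iii), some nonzero polynomial $Q$ vanishes on $T_1\cup\dots\cup T_n$, and $\pi_2^{-1}(m)$ is finite whenever $Q(m)\neq0$. For such $m$, proposition \ref{LA} shows that only finitely many configurations \eqref{normal} with $y_1<\dots<y_n$ are central. To cover all the orderings of the bodies on the line, take
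\[P(m)=\prod_{\sigma\in S_n}Q(m_0,m_{\sigma(1)},\dots,m_{\sigma(n)}).\qedhere\]
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply theorem \ref{general} with $n=4$, $a=3$ and $m_0=m_5$. Let $B$ be the zero set of
$$P(m_5,m_1,m_2,m_3,m_4)\prod_{1\leq i<j\leq5}(m_i-m_j).$$
For masses outside $B$, proposition \ref{equal} shows that the bodies off the line are those numbered $5$ and $6$, and theorem \ref{general} gives finiteness.
\end{proof}

For real masses, the exceptional set in theorem \ref{general} cannot in general be omitted. With $n=3$, $a=3$ and $m=(1,1,-\frac14,1)$, the points $y=(-t,0,t)$, $t>0$, give the continuum of central configurations found by Roberts \cite{RO}.

\section{Application to the Six-Vortex Problem}\label{vortex}

The central configurations of point vortices with strengths $\gamma_i$ are the solutions of \eqref{cc} with $a=2$ and $m_i=\gamma_i$. We have made no assumption on the signs of the masses, so the second finiteness theorem of \cite{DP} needs no separate argument.

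\begin{theorem}
There is a proper algebraic subset $C$ of $\R^5$ such that, for $(\gamma_1,\dots,\gamma_5)\in\R^5\setminus C$, six vortices of strengths $\gamma_1,\dots,\gamma_4,\gamma_5=\gamma_6$ have finitely many cross central configurations, up to similarity.
\end{theorem}
\begin{proof}
Repeat the proof of theorem \ref{main} with $a=2$.
\end{proof}

\end{document}
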